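\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
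\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}

\def \ge {\geqslant}
\def \le {\leqslant}


\title[Birational automorphisms of Severi--Brauer varieties]{Birational automorphisms of Severi--Brauer varieties of prime power degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Jordan constants of birational automorphism groups of Severi--Brauer varieties
of division algebras of prime power degree~$n$ are not bounded by any polynomial in~$n$.
We also show that there is no polynomial bound for orders of finite subgroups of these groups
over fields containing all roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field of characteristic zero. To a central simple $\KK$-algebra $A$ of dimension~$n^2$
one associates its \emph{Severi--Brauer variety} $X$, which is a twisted form of~$\PP^{n-1}$.
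We call $n$ the \emph{degree} of~$X$. The variety $X$ is \emph{minimal} if $A$ is a division algebra,
and \emph{cyclic} if $A$ is split by a cyclic Galois extension of~$\KK$ of degree~$n$.
Minimal Severi--Brauer varieties are always cyclic if $n=3$, or if $\KK$ is a local field or a number field.
These facts can be found in~\cite{GS} and~\cite{Pierce}.

The \emph{Jordan constant} of a group is the least $J$ such that each of its finite subgroups has a normal abelian
subgroup of index at most~$J$. For the birational automorphism group $\Bir(X)$ it is bounded in terms of~$n$,
by~\cite{PS} and~\cite{Birkar}. In degree~$3$ Shramov showed that it is very small, and that
$\Bir(X)$ has hardly more finite subgroups than~$\Aut(X)$.

\begin{theorem}[{\cite[Theorem~1.2, Proposition~1.3]{Shramov-Bir}}]
\label{theorem:Shramov}
Let $X$ be a minimal Severi--Brauer variety of degree~$3$ over $\KK$, and let $G$ be a finite subgroup of $\Bir(X)$.
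\begin{itemize}
\item[(i)] The group $G$ has a normal abelian subgroup of index at most $3$.
\item[(ii)] If $\KK$ contains all roots of unity, then $G$ is abelian and $|G|\le 3^3$.
\item[(iii)] If $G$ is not abelian, then it is conjugate into $\Aut(X)$.
\end{itemize}
\end{theorem}

Both bounds are attained, and the possible groups were listed in~\cite{Shramov-Finite};
see~\cite{Vikulova} and~\cite{Sonina-Bir} for further work on surfaces.
In higher dimensions the literature deals mostly with biregular automorphisms of minimal varieties,
and shows that their finite groups remain very restricted.
If $\KK$ contains all roots of unity, such a group has order at most~$n^2$, see~\cite{SV}.
Over an arbitrary $\KK$ it has a normal subgroup that comes from a finite subgroup of $A^*$,
with abelian quotient of order dividing~$n^2$, see~\cite[Theorem~1.1]{Savelyeva}.
For odd prime~$n$ there is a complete list, see~\cite{Savelyeva} and~\cite{Sonina-Aut}.

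It is natural to ask what becomes of Theorem~\ref{theorem:Shramov} when $3$ is replaced by
an odd prime power~$n$. The results above suggest bounds like $n$ and $n^3$, or at least bounds polynomial in~$n$.
We show that no such bounds exist, and that assertion~(iii) fails as well.

\begin{theorem}\label{theorem:main}
Let $p$ be an odd prime, let $n=p^a$ with $a\ge 1$, and let $X$ be a minimal cyclic Severi--Brauer variety
of degree~$n$ over a field $\KK$ of characteristic zero.
\begin{itemize}
\item[(i)] The group $\Bir(X)$ contains the group
$\mumu_p\times\mumu_{p^2}\times\ldots\times\mumu_{p^a}$ of order $n^{(a+1)/2}$.

\item[(ii)] If $\KK$ contains a primitive $n$-th root of unity, then $\Bir(X)$ contains the group
$$
\mumu_n\times\mumu_p^2\times\mumu_{p^2}^2\times\ldots\times\mumu_{p^a}^2
$$
of rank $2a+1$ and order $n^{a+2}$.

\item[(iii)] If $\KK$ is a non-archimedean local field, then $\Bir(X)$ contains a finite group
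all of whose abelian subgroups have index at least $n^{(a+1)/2}$.
For $a\ge 2$ this group is not isomorphic to a subgroup of $\PGL_n(\bar{\KK})$, and hence not to a subgroup of~$\Aut(X)$.
\end{itemize}
\end{theorem}

Assertion~(iii) applies to every division algebra of degree $n$ over a non-archimedean local field
of characteristic zero, and such algebras exist for all~$n$. Assertion~(ii) applies, for instance, to the symbol algebra $(u,v)_n$
over the field $\mathbb{C}(u,v)$. Fixing $p$ and letting $a$ grow, we obtain the following.

\begin{corollary}\label{corollary:not-polynomial}
Fix an odd prime $p$, and let $X$ run over minimal Severi--Brauer varieties in characteristic zero
whose degree $n$ is a power of~$p$. The Jordan constants of the groups $\Bir(X)$ are not bounded by a polynomial in~$n$.
Neither are the orders of their finite subgroups, even if the base field is required to contain all roots of unity.
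\end{corollary}

For $n=3$ the lower bounds in Theorem~\ref{theorem:main}(ii),(iii) are $27$ and~$3$, which are the exact values.
Assertion~(i) shows that any given finite abelian $p$-group acts birationally on
\emph{every} minimal Severi--Brauer variety of degree $p^a$ over every number field, once $a$ is large enough.
For comparison, over $\QQ$ and for $a=1$ the only non-trivial finite subgroup of $\Aut(X)$ is~$\mumu_p$,
see~\cite{SerovaVikulova}.

By~\cite[Theorem~1.3]{Shramov-Finite}, in degree $3$ there is just one finite group, namely $\mumu_3^3$, that occurs
in $\Bir(X)$ but never in $\Aut(X)$. Already in degree $p^2$ there are infinitely many such groups.
For a prime $\ell\equiv 1\pmod m$, denote by $F(\ell,m)$ the semidirect product $\mumu_\ell\rtimes\mumu_m$
in which $\mumu_m$ acts faithfully.

\begin{theorem}\label{theorem:number-fields}
Let $p$ be a prime, let $n=p^a$, and let $\ell_1,\ldots,\ell_a$ be pairwise different primes
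with $\ell_j\equiv 1\pmod{p^j}$. There is a minimal Severi--Brauer variety $X$ of degree $n$ over a number field such that
$\Bir(X)$ contains the group
$$
\mumu_n\times F(\ell_1,p)\times F(\ell_2,p^2)\times\ldots\times F(\ell_a,p^a).
$$
For $a\ge 2$ this group does not embed into $\PGL_n(\mathbb{C})$.
\end{theorem}

These theorems give lower bounds only; we obtain neither matching upper bounds nor a classification of finite subgroups
of~$\Bir(X)$. The general bound of Koll\'ar and Zhuang \cite[\S3]{KZ} for the rank of an abelian $p$-subgroup of $\Bir(X)$
is $\frac{p}{p-1}(n-1)$, which is far from~$2a+1$ for large~$a$.
We do show that for $p=3$ the decomposition behind Theorem~\ref{theorem:main}(ii) has the largest possible number of factors,
see Proposition~\ref{proposition:digits}.

Both theorems follow from one construction, summarized in Proposition~\ref{proposition:summary}.
Let $\LL$ be a cyclic splitting field of $X$ of degree~$n$. We find a birational model of $X$
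that is a cyclic cover of a product of $a$ varieties, one for each step in the chain of subfields of~$\LL$.
On this model the Galois group of $\LL/\KK$ acts on every factor separately. Moreover, the factors can be chosen
independently of each other, so that each of them carries further symmetries.
The tools are classical. The norm equation for a cyclic Severi--Brauer variety goes back to Amitsur~\cite{Amitsur},
and induction along the subfields of a splitting field to Roquette~\cite{Roquette}.
Lemma~\ref{lemma:metacyclic-slice} is an explicit instance of Hilbert's Theorem~90, and
Lemma~\ref{lemma:abelian-slice} rests on Cauchy--Pad\'e rational interpolation.

\smallskip
The paper is organized as follows. The birational models are constructed in~\S\ref{section:birational}.
In~\S\ref{section:G-birational} we choose them so that large finite groups act.
In~\S\ref{section:bounds} we deduce Theorems~\ref{theorem:main} and~\ref{theorem:number-fields}.

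\smallskip
\textbf{Notation and conventions.}
All base fields have characteristic zero, and $\bar{\KK}$ is an algebraic closure of~$\KK$.
Varieties need not be projective. Maps and group actions are defined over the base field.
We write $\mumu_m$ for an abstract cyclic group of order~$m$, and $\mumu_m(\KK)$ for the group of $m$-th roots of unity
contained in~$\KK$. The rank of a finite abelian group is its minimal number of generators.

For a finite extension $\MM/\KK$ we denote by $T_\MM$ the Weil restriction $R_{\MM/\KK}\Gm$.
Thus $T_\MM$ is a torus over $\KK$, and its points over a $\KK$-algebra $R$ form the group $(\MM\otimes_\KK R)^*$.
The group $\MM^*$ acts on $T_\MM$ by translations.
If $\MM/\KK$ is Galois, then $\Gal(\MM/\KK)$ acts on $\MM\otimes_\KK R$ through the first factor.
Note that this is an action by automorphisms of the $\KK$-variety~$T_\MM$.
For an intermediate field $\EE$ we regard $T_\EE$ as a subtorus of $T_\MM$. The norm $\Nm_{\MM/\EE}$ and
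the trace $\Tr_{\MM/\EE}$ are regarded as polynomial maps of $\KK$-vector spaces.

\section{Birational models of cyclic Severi--Brauer varieties}
\label{section:birational}

In this section we represent a cyclic Severi--Brauer variety, up to birational equivalence, as a cyclic cover of a product.

Throughout \S\ref{section:birational} and \S\ref{section:G-birational} we fix a prime $p$, a number $n=p^a$ with $a\ge 1$,
a cyclic extension $\LL/\KK$ of degree~$n$, and a Severi--Brauer variety $X$ of degree $n$ over $\KK$ that is split by~$\LL$.
Let
$$
\KK=\LL_0\subset\LL_1\subset\ldots\subset\LL_a=\LL
$$
be the intermediate fields, so that $[\LL_j:\KK]=p^j$.

We begin by recalling a classical model of~$X$.

\begin{lemma}[{cf. \cite{Amitsur}}]
\label{lemma:norm-model}
There is $b\in\KK^*$ such that $X$ is birational to the hypersurface
$$
W=\{w\in T_\LL\mid \Nm_{\LL/\KK}(w)=b\}.
$$
\end{lemma}

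\begin{proof}
Let $\sigma$ be a generator of $\Gal(\LL/\KK)$. The algebra corresponding to $X$ is cyclic.
Its description by a cocycle, see \cite[\S2.5]{GS}, gives an element $b\in\KK^*$
and homogeneous coordinates $v_0,\ldots,v_{n-1}$ on $X_\LL\cong\PP^{n-1}_\LL$ in which
the semilinear action of $\sigma$ on the field $\LL(X)$ is induced by the substitution
$$
v_0\mapsto v_1\mapsto\ldots\mapsto v_{n-1}\mapsto bv_0.
$$
Put $w_i=\sigma^i(v_1/v_0)$ for $0\le i\le n-1$. These functions generate $\LL(X)$ over $\LL$, they are permuted
cyclically by $\sigma$, and their product equals~$b$.

On the other hand, over $\LL$ the torus $T_\LL$ becomes $\Gm^n$, with coordinates permuted cyclically by the semilinear
action of~$\sigma$, and the norm becomes the product of the coordinates.
We obtain an isomorphism $\LL(W)\cong\LL(X)$ commuting with $\sigma$, and it remains to pass to invariants.
\end{proof}

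We will split the norm equation according to the chain of the fields~$\LL_j$.

\begin{definition}\label{definition:slice}
Let $1\le j\le a$. A \emph{slice of level $j$} is a geometrically integral variety $Z$ over $\KK$
together with a morphism $s\colon Z\to T_{\LL_j}$ such that the morphism
$$
T_{\LL_{j-1}}\times Z\to T_{\LL_j},\quad (e,z)\mapsto e\cdot s(z),
$$
is birational. Its \emph{norm function} is the invertible function $\Nm_{\LL_j/\KK}\circ s$ on~$Z$.
A \emph{symmetry} of the slice is an automorphism of $Z$ that preserves the norm function.
\end{definition}

A symmetry is not required to be compatible with $s$ in any other way.

\begin{lemma}\label{lemma:product-model}
For $1\le j\le a$, let $(Z_j,s_j)$ be a slice of level $j$ with norm function~$N_j$.
Put $Z=Z_1\times\ldots\times Z_a$, and let $Y\subset\Gm\times Z$ be given by the equation
\begin{equation}\label{eq:Y}
t^n\cdot\prod_{j=1}^a N_j(z_j)^{p^{a-j}}=b,
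\end{equation}
where $b$ is as in Lemma~\ref{lemma:norm-model}. Then $Y$ is integral and birational to~$X$.
\end{lemma}

\begin{proof}
Consider the morphism
$$
\phi\colon\Gm\times Z\to T_\LL,\quad (t,z_1,\ldots,z_a)\mapsto t\cdot s_1(z_1)\cdot\ldots\cdot s_a(z_a).
$$
Since $\Gm=T_{\LL_0}$, it is a composition of $a$ birational morphisms provided by Definition~\ref{definition:slice}.
So $\phi$ is birational. The restriction of $\Nm_{\LL/\KK}$ to $T_{\LL_j}$ equals the $p^{a-j}$-th power of $\Nm_{\LL_j/\KK}$.
Therefore $Y=\phi^{-1}(W)$.

We have to check that $\phi$ stays birational after restriction to~$Y$.
Let $U\subset T_\LL$ be the largest open subset over which $\phi$ is an isomorphism.
The morphism $\phi$ commutes with the action of $\Gm$ by multiplication. Hence $U$ is $\Gm$-invariant,
and $\phi^{-1}(U)=\Gm\times Z^\circ$ for a dense open subset $Z^\circ\subset Z$.
By~\eqref{eq:Y}, the projection $Y\to Z$ is finite, \'etale, and surjective. Thus $Y$ is reduced, and
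$Y\cap\phi^{-1}(U)$ is non-empty and dense in~$Y$. This subset is isomorphic to the open subset $W\cap U$ of the integral variety~$W$.
Now apply Lemma~\ref{lemma:norm-model}.
\end{proof}

\begin{corollary}\label{corollary:product}
For $1\le j\le a$, let $G_j$ be a group of symmetries of some slice of level~$j$. Then $\Bir(X)$ contains
$\mumu_n(\KK)\times G_1\times\ldots\times G_a$.
\end{corollary}

\begin{proof}
Let $\mumu_n(\KK)$ act on the coordinate $t$ by multiplication, and let $G_j$ act on the factor $Z_j$.
These actions commute and preserve equation~\eqref{eq:Y}. Suppose that an element of the product acts trivially on~$Y$.
Since $Y\to Z$ is surjective, its components in all the groups $G_j$ are trivial. Since $t$ is invertible on $Y$,
so is its component in~$\mumu_n(\KK)$. Thus the product embeds into $\Aut(Y)$, and the latter embeds into $\Bir(X)$
by Lemma~\ref{lemma:product-model}.
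\end{proof}

\section{$G$-birational models of cyclic Severi--Brauer varieties}
\label{section:G-birational}

In this section we construct two kinds of slices with many symmetries.
While the level $j$ is fixed, we write $\MM=\LL_j$ and $\EE=\LL_{j-1}$, so that $[\MM:\EE]=p$.

The first kind makes use of roots of unity that lie in $\MM$ but not in~$\EE$.
Note that a finite subgroup of $\MM^*$ is determined by its order, and so is preserved by~$\Gal(\MM/\KK)$.

\begin{lemma}\label{lemma:metacyclic-slice}
Let $\Gamma\subset\MM^*$ be a finite (possibly trivial) subgroup of order coprime to $p$ such that $\Gamma\cap\EE^*=\{1\}$.
Then there is a slice of level $j$ with a group of symmetries isomorphic to $\Gamma\rtimes\Gal(\MM/\KK)$.
\end{lemma}

\begin{proof}
Put $m=|\Gamma|$, and choose integers $\alpha$ and $\beta$ with $\alpha m+\beta p=1$.
Let $U\subset T_\MM$ be the open subset where $\Tr_{\MM/\EE}(z^m)$ is invertible; it contains the point $z=1$.
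Define a morphism
$$
\lambda\colon U\to T_\EE,\quad \lambda(z)=\Tr_{\MM/\EE}(z^m)^{\alpha}\cdot\Nm_{\MM/\EE}(z)^{\beta}.
$$
For $\gamma\in\Gamma$ one has $\gamma^m=1$. Also, $\Nm_{\MM/\EE}(\gamma)$ lies in $\Gamma\cap\EE^*$, and so equals~$1$.
The subset $U$ is invariant under $T_\EE$, $\Gamma$, and $\Gal(\MM/\KK)$, and we have
\begin{equation}\label{eq:lambda}
\lambda(ez)=e\lambda(z),\qquad \lambda(\gamma z)=\lambda(z),\qquad \lambda(\tau(z))=\tau(\lambda(z))
\end{equation}
for all $e\in T_\EE$, $\gamma\in\Gamma$, and $\tau\in\Gal(\MM/\KK)$.

Let $Z=\lambda^{-1}(1)$. By the first equality in~\eqref{eq:lambda}, the multiplication map $T_\EE\times Z\to U$
is an isomorphism, with the inverse $z\mapsto(\lambda(z),z/\lambda(z))$. Hence $Z$ is geometrically integral,
and together with its embedding into $T_\MM$ it is a slice.
By the other two equalities, the maps
$$
g_{\gamma,\tau}\colon z\mapsto\gamma\cdot\tau(z)
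$$
preserve $Z$. They define an action of $\Gamma\rtimes\Gal(\MM/\KK)$, and they preserve the function~$\Nm_{\MM/\KK}$.

It remains to see that this action on $Z$ is faithful. Suppose that $g_{\gamma,\tau}$ is the identity on~$Z$.
For $e\in T_\EE$ and $z\in Z$ it then sends $ez$ to $\tau(e)z$. Therefore, the morphism
$$
w\mapsto g_{\gamma,\tau}(w)/w
$$
takes values in $T_\EE$ on $U$, and hence on the whole torus $T_\MM$.
Taking $w=1$ gives $\gamma\in\EE^*$, so that $\gamma=1$. Thus $\tau$ acts trivially on $\MM^*/\EE^*$.
If $\tau\neq 1$, then some power $\rho$ of $\tau$ generates $\Gal(\MM/\EE)$, which is the only subgroup of order $p$
in $\Gal(\MM/\KK)$. Every non-zero element of $\MM$ is then an eigenvector of the $\EE$-linear operator~$\rho$.
So $\rho$ is scalar, and since $\rho(1)=1$, it is trivial. This contradiction shows that~$\tau=1$.
\end{proof}

The second kind of slices is itself a product of two varieties.

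\begin{lemma}\label{lemma:abelian-slice}
Suppose that $p$ is odd, and that $\KK$ contains a primitive root of unity of degree~$p^j$.
Then there is a slice of level $j$ with a group of symmetries isomorphic to~$\mumu_{p^j}^2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a generator of $\Gal(\MM/\KK)$. By Kummer theory, $\MM=\KK(x)$ with $\sigma(x)=\zeta x$,
where $\zeta\in\KK$ is a primitive root of unity of degree~$p^j$. The element $c=x^p$ lies in $\EE$,
and $1,x,\ldots,x^{p-1}$ is a basis of $\MM$ over~$\EE$.

Put $r=(p-1)/2$. Let $B'\subset R_{\MM/\EE}\Gm$ be the $\EE$-variety of invertible elements of the form
$$
1+e_1x+\ldots+e_rx^r.
$$
It is a non-empty open subset of the affine space with coordinates $e_1,\ldots,e_r$.
We claim that the morphism of $\EE$-varieties
\begin{equation}\label{eq:Pade}
\Gm\times B'\times B'\to R_{\MM/\EE}\Gm,\quad (e,f,g)\mapsto ef/g,
\end{equation}
is birational. Both varieties are geometrically integral of dimension $2r+1=p$, and the characteristic is zero.
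So it is enough to show that this morphism is injective on $\bar{\KK}$-points of a dense open subset.

Identify $\MM\otimes_\EE\bar{\KK}$ with $\bar{\KK}[x]/(x^p-c)$, and view points of $B'$ as polynomials
of degree at most $r$ with constant term~$1$. Let $f$ and $g$ be coprime and of degree exactly~$r$; this condition defines
a dense open subset. Suppose that $(e,f,g)$ and $(e',f',g')$ have the same image. Then
$$
efg'\equiv e'f'g\pmod{x^p-c}.
$$
Both sides have degree less than $p$, so they are equal as polynomials. Comparing constant terms gives $e=e'$.
Since $f$ and $g$ are coprime, $f$ divides $f'$ and $g$ divides~$g'$. Comparing degrees and constant terms gives
$f=f'$ and $g=g'$. This proves the claim.

Let $B=R_{\EE/\KK}B'\subset T_\MM$. The Weil restriction of~\eqref{eq:Pade} is the morphism
$$
T_\EE\times B\times B\to T_\MM,\quad (e,f,g)\mapsto ef/g.
$$
It is birational, because over $\bar{\KK}$ it is a product of conjugates of~\eqref{eq:Pade}.
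Thus $Z=B\times B$ with $s(f,g)=f/g$ is a slice. Its norm function is
$$
\Nm_{\MM/\KK}(f)/\Nm_{\MM/\KK}(g).
$$
One has
$$
\sigma\Big(1+\sum e_ix^i\Big)=1+\sum\zeta^i\sigma(e_i)x^i.
$$
Hence $\Gal(\MM/\KK)$ acts on $B$, and this action preserves $\Nm_{\MM/\KK}$. It is faithful,
since the stabilizer of the point $1+x$ is trivial. Letting two copies of $\Gal(\MM/\KK)$ act on the two factors of~$Z$,
we obtain the required group.
\end{proof}

Corollary~\ref{corollary:product} and Lemmas~\ref{lemma:metacyclic-slice} and~\ref{lemma:abelian-slice}
combine into the following statement.

\begin{proposition}\label{proposition:summary}
For every $1\le j\le a$, let $G_j$ be a group of one of the following two types:
\begin{itemize}
\item[(a)] $\Gamma_j\rtimes\Gal(\LL_j/\KK)$, where $\Gamma_j\subset\LL_j^*$ is a finite subgroup of order coprime to $p$
that meets $\LL_{j-1}^*$ trivially;
\item[(b)] $\mumu_{p^j}^2$, provided that $p$ is odd and $\KK$ contains a primitive root of unity of degree~$p^j$.
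\end{itemize}
Then $\Bir(X)$ contains the group $\mumu_n(\KK)\times G_1\times\ldots\times G_a$.
\end{proposition}

With slices of type (b) on all levels, the torus $T_\LL/\Gm$ is birationally decomposed into a product of $2a$ factors,
compatibly with the action of $\Gal(\LL/\KK)$ and with multiplication. Each factor adds one to the rank of the resulting group.
Over $\bar{\KK}$ this torus is the standard torus in $\PP^{n-1}$, and the Galois group permutes the coordinates cyclically.
The next result limits the number of factors in any such decomposition. It is not needed for the proofs of the main theorems.

\begin{proposition}\label{proposition:digits}
Let $T\subset\PP^{n-1}_{\bar{\KK}}$ be the standard torus, and let $\mumu_n$ act on it by cyclic permutations of coordinates.
Let $V_1,\ldots,V_k$ be irreducible varieties of positive dimension over $\bar{\KK}$ with (possibly non-faithful) actions of $\mumu_n$,
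and let $s_i\colon V_i\dashrightarrow T$ be equivariant rational maps. Suppose that the map
$$
s\colon V_1\times\ldots\times V_k\dashrightarrow T,\quad (v_1,\ldots,v_k)\mapsto s_1(v_1)\cdot\ldots\cdot s_k(v_k),
$$
is birational. Then $k\le a(p-1)$.
\end{proposition}

\begin{proof}
By equivariant resolution, we may assume that every $V_i$ is smooth and projective, and that $s_i$ extends to a morphism
to~$\PP^{n-1}$. Choose a smooth projective variety $V$ with an equivariant birational morphism to $V_1\times\ldots\times V_k$
such that $s$ induces a morphism $V\to\PP^{n-1}$. Let $H$ be the pull-back of the hyperplane class under the latter morphism,
so that $H^{n-1}=1$.

Let $D_{i,m}$ be the pull-back to $V$ of the $m$-th coordinate hyperplane under $s_i$, and let $H_i$ be its class.
The map $s$ is given by the linear system spanned by the $n$ divisors $\sum_i D_{i,m}$. Thus
$$
H_1+\ldots+H_k=H+\Delta,
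$$
where $\Delta$ is the fixed part of this linear system.

Let $P\subset V$ be a $\mumu_n$-invariant prime divisor. For a fixed $i$, the divisors $D_{i,m}$ are transitively permuted
by $\mumu_n$ and have no common points. Hence none of them contains~$P$, and $P$ is not a component of~$\Delta$.
Since $\Delta$ is invariant, it is a sum of orbits of prime divisors, each of length divisible by~$p$.
So its intersection number with any invariant class is divisible by~$p$. Writing $d_i=\dim V_i$, we get
$$
1=H^{n-1}\equiv (H_1+\ldots+H_k)^{n-1}=\frac{(n-1)!}{d_1!\cdots d_k!}\,H_1^{d_1}\cdots H_k^{d_k}\pmod p.
$$
In particular, the multinomial coefficient is coprime to~$p$.
Let $S(d)$ be the sum of the digits of $d$ in base~$p$. The exponent of $p$ in $d!$ is $(d-S(d))/(p-1)$, and therefore
$$
k\le S(d_1)+\ldots+S(d_k)=S(n-1)=a(p-1).\qedhere
$$
\end{proof}

For $p=3$ the bound is attained by our construction. However, there is no evident reason for an arbitrary finite subgroup
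of $\Bir(X)$ to come from a decomposition of this kind. So we leave the following question open;
for $a=1$ the answer is positive by Theorem~\ref{theorem:Shramov}(ii).

\begin{question}
Let $X$ be the Severi--Brauer variety of the symbol algebra $(u,v)_{3^a}$ over $\mathbb{C}(u,v)$.
Does every finite abelian subgroup of $\Bir(X)$ have rank at most~$2a+1$?
\end{question}

\section{Finite groups of birational automorphisms}
\label{section:bounds}

In this section we deduce Theorems~\ref{theorem:main} and~\ref{theorem:number-fields}.
We need one observation from group theory.

\begin{lemma}\label{lemma:groups}
Let $p$ be a prime, let $n=p^a$, and let $\ell_1,\ldots,\ell_a$ be primes with $\ell_j\equiv 1\pmod{p^j}$. Put
$$
G=F(\ell_1,p)\times F(\ell_2,p^2)\times\ldots\times F(\ell_a,p^a).
$$
\begin{itemize}
\item[(i)] Every abelian subgroup of $G$ has index at least $p^{a(a+1)/2}=n^{(a+1)/2}$.
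\item[(ii)] If $a\ge 2$, then $G$ does not embed into $\PGL_n(\bar{\KK})$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup $\mumu_\ell\subset F(\ell,m)$ is its own centralizer. So an abelian subgroup of $F(\ell,m)$ either equals
$\mumu_\ell$, or meets it trivially and has order at most $m<\ell$. In both cases its index is at least~$m$.
An abelian subgroup of $G$ is contained in the product of its projections to the factors. This gives assertion~(i).

Suppose that $G\subset\PGL_n(\bar{\KK})$. Write $\ell=\ell_a$, and let $g$ be an element of order $\ell$ in the last factor $F(\ell,n)$.
Since $\ell$ is coprime to $n$, the element $g$ has a unique preimage $\tilde{g}\in\SL_n(\bar{\KK})$ of order~$\ell$.
The element $g$ is conjugate to $g^c$, where $c$ has multiplicative order $n$ modulo~$\ell$.
By uniqueness of the preimage, $\tilde{g}$ is conjugate to $\tilde{g}^c$. Choose an eigenvalue $\xi\neq 1$ of~$\tilde{g}$.
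Then
$$
\xi,\ \xi^c,\ \ldots,\ \xi^{c^{n-1}}
$$
are $n$ different eigenvalues of $\tilde{g}$, and so the matrices commuting with $\tilde{g}$ commute with each other.
Again by uniqueness, any matrix whose image in $\PGL_n(\bar{\KK})$ commutes with $g$ itself commutes with~$\tilde{g}$.
Thus the centralizer of $g$ in $\PGL_n(\bar{\KK})$ is abelian. But for $a\ge 2$ it contains the non-abelian group $F(\ell_1,p)$.
This gives assertion~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For assertion~(i), apply Proposition~\ref{proposition:summary} to any cyclic splitting field of degree $n$,
taking all the groups $G_j$ of type~(a) with trivial~$\Gamma_j$.
For assertion~(ii), take all of them of type~(b). The order of the resulting group is
$$
n\cdot p^{2(1+\ldots+a)}=n^{a+2}.
$$

Now let $\KK$ be a non-archimedean local field whose residue field has $q$ elements.
Let $\LL$ be its unramified extension of degree~$n$. This extension is cyclic, and it splits every central simple $\KK$-algebra
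of dimension~$n^2$, see \cite[Chapter~17]{Pierce}.

Fix $1\le j\le a$, put $Q=q^{p^{j-1}}$, and consider the number
$$
R=\frac{Q^p-1}{Q-1}=1+Q+\ldots+Q^{p-1}>p.
$$
If $p$ divides $R$, then $Q\equiv Q^p\equiv 1\pmod p$; since $p$ is odd, this implies $R\equiv p\pmod{p^2}$.
So in any case $R$ has a prime divisor $\ell_j\neq p$. This prime does not divide $Q-1$, because $R\equiv p\pmod{Q-1}$.
Therefore, $q$ has multiplicative order exactly $p^j$ modulo~$\ell_j$.
It follows that $\ell_j\equiv 1\pmod{p^j}$, and that $\LL_j$ is generated over $\KK$ by any primitive root of unity of degree~$\ell_j$.
Hence the group $\Gamma_j=\mumu_{\ell_j}(\LL_j)$ has order $\ell_j$ and meets $\LL_{j-1}^*$ trivially, and
$$
\Gamma_j\rtimes\Gal(\LL_j/\KK)\cong F(\ell_j,p^j).
$$
By Proposition~\ref{proposition:summary}, the product of these groups embeds into $\Bir(X)$.
Assertion~(iii) now follows from Lemma~\ref{lemma:groups}.
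\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:number-fields}]
We choose the fields in the same way as in \cite[\S4]{Shramov-Finite}.
Let $\LL=\QQ(\zeta,\xi_1,\ldots,\xi_a)$, where $\zeta$ and $\xi_j$ are primitive roots of unity of degrees $n$ and $\ell_j$,
respectively. The numbers $n,\ell_1,\ldots,\ell_a$ are pairwise coprime. So $\LL$ has an automorphism $\sigma$ that fixes $\zeta$
and sends $\xi_j$ to $\xi_j^{c_j}$, where $c_j$ has multiplicative order $p^j$ modulo~$\ell_j$.
Let $\KK$ be the field of $\sigma$-invariants. Then $\LL/\KK$ is cyclic of degree $n$, one has $\zeta\in\KK$,
and $\LL_j=\KK(\xi_j)$.

By the Chebotarev density theorem, there is a finite place $v$ of $\KK$ that is unramified and inert in~$\LL$.
Let $b\in\KK^*$ be a uniformizer at $v$, and let $A$ be the cyclic algebra $(\LL/\KK,\sigma,b)$.
The local invariant of $A$ at $v$ has order~$n$, and hence $A$ is a division algebra.
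Let $X$ be its Severi--Brauer variety. Proposition~\ref{proposition:summary}, applied to the groups
$\Gamma_j=\langle\xi_j\rangle$, gives the required subgroup of $\Bir(X)$.
The last assertion of the theorem follows from Lemma~\ref{lemma:groups}(ii).
\end{proof}

We conclude by writing out the models of Theorem~\ref{theorem:main}(ii) in the first two cases with~$p=3$.

\begin{example}\label{example:3-and-9}
Let $n=3$, suppose that $\KK$ contains a primitive cubic root of unity, and let $\LL=\KK(x)$ with $x^3=c\in\KK$.
One has $\Nm_{\LL/\KK}(1+ux)=1+cu^3$, so that equation~\eqref{eq:Y} reads
$$
t^3(1+cu^3)=b(1+cv^3).
$$
The map $(t,u,v)\mapsto(t:tu:1:v)$ identifies $Y$ with an open subset of the diagonal cubic surface
$$
y_0^3+cy_1^3=by_2^3+bcy_3^3.
$$
This recovers the birational action of $\mumu_3^3$ on a Severi--Brauer surface whose existence was proved in~\cite{Shramov-Finite}.

Let $n=9$, suppose that $\KK$ contains a primitive ninth root of unity, and let $\LL=\KK(x)$ with $x^9=c\in\KK$.
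Then $Y$ is the eightfold
$$
t^9\cdot\left(\frac{1+cu^3}{1+cv^3}\right)^{3}\cdot\frac{\Nm_{\LL/\KK}(1+ex)}{\Nm_{\LL/\KK}(1+e'x)}=b,
$$
where $e$ and $e'$ run over the three-dimensional $\KK$-vector space $\KK(x^3)$.
Each of the variables $t$, $u$, $v$, $e$, and $e'$ is acted on by its own cyclic group.
Together they give the group $\mumu_3^2\times\mumu_9^3$ of order~$9^4$.
\end{example}

\end{document}
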